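\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sect}[1]{\par\vskip\baselineskip\noindent\textbf{#1}\par\nobreak\vskip0.5\baselineskip}
\newcommand{\stat}[2]{\par\medskip\noindent\textbf{#1.} \emph{#2}\par\medskip}

\begin{document}

\title{\textbf{The quantum coordinates and the complete quantum law of motion in higher dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In this paper, we solve the existence problem for the
coordinates in which the quantum stationary Hamilton-Jacobi equation
(QSHJE) takes its classical form in $n\geq2$ dimensions. We show that
the 3D prescription proposed by Djama can fail even for a free
particle. We then construct, for any smooth potential, one
diffeomorphism of space which removes the quantum potential on any
given compact part of the allowed region where the momentum does not
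vanish. Vortices may be enclosed, and compactness cannot be dropped.
Finally, we prove that these coordinates impose no local condition on
the velocity beyond $v\cdot\nabla S=2(E-V)$, and we complete this
relation to a vector law which, for analytic potentials, is exactly
Newton's law in suitable quantum coordinates.
\end{abstract}

\noindent PACS: 03.65.Ca; 03.65.Ta; 02.30.Jr

\noindent Key words: quantum Hamilton-Jacobi equation, quantum
coordinates, higher dimensions, law of motion.

\sect{1- Introduction}

The trajectory representations of quantum mechanics
\cite{Bohm,Floyd,BFM} describe a stationary state by an amplitude $R$
and a reduced action $S$ which obey the QSHJE
\begin{equation}\label{qshje}
\frac{|\nabla S|^2}{2m}-\frac{\hbar^2}{2m}\frac{\Delta R}{R}+V=E\;,
\qquad \nabla\cdot(R^2\nabla S)=0\;.
\end{equation}
In one dimension, Faraggi and Matone \cite{FM} removed the quantum
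potential by means of a coordinate $\hat x$ with
$d\hat x/dx=S'/\sqrt{2m(E-V)}$. From it, Bouda and Djama \cite{BD}
obtained the law of motion $\dot x\,S'=2(E-V)$.

Djama \cite{D1} extended this program to three dimensions and arrived
at the relation
\begin{equation}\label{law}
v\cdot\nabla S=2(E-V)\;,
\end{equation}
which we call the scalar law. His argument for the existence of the
quantum coordinates counts algebraic equations for the entries of a
matrix. It does not examine whether this matrix is a Jacobian. Bouda
and Gharbi \cite{BG} later derived Eq.~(\ref{law}) in any dimension,
taking the existence of the coordinates for granted. They observed that
one equation cannot determine $n$ components of the velocity, and asked
how it should be completed. Complete laws have been proposed for
separable problems \cite{D2,D3}. For a general state, we know of
neither an existence proof nor an answer to this question. The maps of
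Ref.~\cite{BFM} concern another problem, since they do not transport
$V$ as a scalar.

Two mathematical results are close to ours. A vector field along which
a function strictly increases is its gradient for some metric
\cite{BCF,BMa}, but that metric is in general curved, so it does not
provide coordinates. Tao \cite{Tao} characterized the non-singular
flows on compact manifolds which embed into Newtonian dynamics, when the
dimension of the target and the potential may be chosen freely. Here
the metric must be flat, the dimension is fixed, and both $S$ and $V$
are prescribed.

Our purpose is to settle the existence question and to answer the one
of Bouda and Gharbi. In Sec.~2, we define the quantum coordinates and
give a counterexample to the prescription of Ref.~\cite{D1}. In Sec.~3,
we construct them and find the limits of their existence. In Sec.~4, we
determine which motions they allow and give the complete law. Sec.~5
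contains our conclusion.

\sect{2- The quantum coordinates and the classical form of the QSHJE}

Let $n\geq2$ and let $V$ be smooth on an open subset of $\R^n$. If
$\psi_1$ and $\psi_2$ are real solutions of the Schr\"odinger equation
at energy $E$, then Eqs.~(\ref{qshje}) are solved by writing
$\psi=\psi_1+i\psi_2=Re^{iS/\hbar}$ \cite{D1,BM}. We work on the open
set $\Omega$ where $\psi\neq0$. There $S$ is defined modulo $2\pi\hbar$,
while $\nabla S$ is single-valued. We set
\[
\Omega_+=\{x\in\Omega:\ V(x)<E,\ \nabla S(x)\neq0\}\;,\qquad
p=\sqrt{2m(E-V)}\;.
\]
The words ``near $K$'' mean ``on some open neighbourhood of $K$''.

\sect{a- definition}

A diffeomorphism $\hat x=X(x)$ from an open set $U\subset\Omega$ onto an
open subset of $\R^n$ is a \emph{system of quantum coordinates} if
$\hat S=S\circ X^{-1}$ and $\hat V=V\circ X^{-1}$ satisfy
\begin{equation}\label{cl}
\frac{1}{2m}\,|\hat\nabla\hat S|^2+\hat V=E\;.
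\end{equation}
This is the requirement of Refs.~\cite{D1,BG}. Let $J$ be the Jacobian
matrix of $X$ and $P=J^{-T}\nabla S$ the momentum in the new
coordinates. Then Eq.~(\ref{cl}) reads $|P|^2=2m(E-V)$. The classical
rule $m\,d\hat x/dt=P$ defines the velocity field
\begin{equation}\label{vX}
v_X=\frac1m\,J^{-1}P\;.
\end{equation}
Since $v_X\cdot\nabla S=|P|^2/m$, this field obeys the scalar law.
Differentiating Eq.~(\ref{cl}), we also see that its trajectories obey
Newton's equation
\begin{equation}\label{newton}
m\,\frac{d^2\hat x}{dt^2}=-\hat\nabla\hat V\;.
\end{equation}

\sect{b- failure of the diagonal prescription}

Eq.~(27) of Ref.~\cite{D1} requires $J^{-1}J^{-T}$ to be diagonal, with
entries
\begin{equation}\label{diag}
a^{ii}=1-\hbar^2\,(\partial_iS)^{-2}\,\frac{\partial_i^2R}{R}\;.
\end{equation}
The metric $J^TJ$ is the pull-back of the Euclidean one, so the metric
defined by Eq.~(\ref{diag}) would have to be flat. Take $n=3$, $V=0$,
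$E=\hbar^2k^2/2m$ and
\[
\psi=\cos k\xi+i\lambda\sin k\xi\;,\qquad
\xi=\frac{x+y+z}{\sqrt3}\;,\qquad 0<\lambda\neq1\;.
\]
Then $R^2=\cos^2k\xi+\lambda^2\sin^2k\xi$ and
$dS/d\xi=\hbar k\lambda/R^2$. With Eqs.~(\ref{qshje}), all three entries
(\ref{diag}) equal $\omega^2$, where $\omega=R^2/\lambda$. The metric is
therefore $\omega(\xi)^{-2}(dx^2+dy^2+dz^2)$. This is a warped product
with warping function $1/\omega$ and arc length $d\xi/\omega$. Its
sectional curvature along the planes $\xi=\mathrm{const}$ is
\[
-\Big(\frac{d\omega}{d\xi}\Big)^2
=-\frac{k^2(\lambda^2-1)^2}{\lambda^2}\,\sin^22k\xi\;,
\]
which vanishes on no open set. Thus, for this state, the transformation
described in Ref.~\cite{D1} does not exist, even locally. A different
construction is needed.

\sect{3- The existence of the quantum coordinates}

We call a vector field \emph{non-trapping} on a compact set $K$ if none
of its forward orbits stays in $K$ for all time. We are going to prove
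the two following results.

\stat{Theorem 1}{Let $K\subset\Omega$ be a compact set on which $E-V$
and $\nabla S$ do not vanish simultaneously. Quantum coordinates exist
near $K$ if and only if $K\subset\Omega_+$. In that case they can be
taken to be the restriction of a diffeomorphism of $\R^n$ which is the
identity outside a ball.}

\stat{Theorem 2}{Let $K\subset\Omega_+$ be compact. Let $u$ be a smooth
solution of the scalar law near $K$ which is non-trapping on $K$. For
small $\epsilon>0$ there are diffeomorphisms $X_\epsilon$ of $\R^n$,
each equal to the identity outside a ball, which are quantum coordinates
on a fixed neighbourhood of $K$. On this neighbourhood,
$v_{X_\epsilon}=u+O(\epsilon)$ in every $C^k$ norm.}

The condition in Theorem 1 is necessary, because $|P|^2=2m(E-V)$ and
$P$ vanishes exactly where $\nabla S$ does. For sufficiency, the
difficulty is that the characteristics of a first order equation
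generally focus before they have crossed $K$. We avoid this by
stretching space strongly in the directions transverse to the motion.
This turns Eq.~(\ref{cl}) into a small perturbation of a linear
equation.

\sect{a- two lemmas on first order equations}

The first lemma is a variant, with a sign condition, of a solvability
result of Duistermaat and H\"ormander \cite[Sec.~6.4]{DH}.

\stat{Lemma 1}{Let $u$ be a smooth compactly supported vector field on
$\R^n$ which is non-trapping on $K$.
(i) It is non-trapping on every sufficiently small compact neighbourhood
of $K$.
(ii) For every smooth $f\geq0$ and every neighbourhood $N$ of $K$, there
is a smooth compactly supported $g$ with $u\cdot\nabla g=f$ near $K$,
$u\cdot\nabla g\leq f$ everywhere, and $u\cdot\nabla g\leq0$ outside
$N$.}

Let $\varphi_r$ be the flow of $u$. For $x\in K$, choose $T>0$ with
$\varphi_T(x)\notin K$. The map $\varphi_T$ sends a neighbourhood of $x$
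to a set at positive distance from $K$. Finitely many such
neighbourhoods cover $K$, which gives (i).

If the orbit of $x$ is closed, we take $T$ smaller than its period. The
arc from $x$ to $\varphi_T(x)$ is then embedded. It lies in a flow box
$-\delta<r<T+\delta$, $|y|<\delta$, with $\delta<T/2$, in which
$u=\partial_r$, $x=(0,0)$, and the part $|r-T|<\delta$ misses $K$. Let
$\beta(r)$ be smooth and non-increasing, equal to $1$ for
$r\leq T-\delta/2$ and to $0$ for $r\geq T$. If $f_x\geq0$ is smooth and
compactly supported in the part $|r|<\delta$, the function
\[
g_x=\beta(r)\int_{-\delta}^r f_x(r',y)\,dr'
\]
has compact support in the box. Moreover
$u\cdot\nabla g_x-f_x=\beta'\int_{-\delta}^r f_x\,dr'$ is non-positive
and vanishes near $K$. Now choose finitely many cut-offs $\chi_i\geq0$,
each supported in $N$ and in such a part $|r|<\delta$, with
$\sum\chi_i\leq1$ everywhere and $\sum\chi_i=1$ near $K$. Adding the
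functions obtained from the $\chi_if$ proves (ii).

\stat{Lemma 2}{Suppose that $u\cdot\nabla\tau=1$ and
$u\cdot\nabla h_0=b$ near a compact set $K$, all data being smooth. Let
$F(x,h,q,\epsilon)$ be smooth near the points
$(x,h_0(x),\nabla h_0(x),0)$, $x\in K$, with
$F(x,h,q,0)=u(x)\cdot q-b(x)$. Then there is a smooth function
$h(x,\epsilon)$ near $K\times\{0\}$ with $h(x,0)=h_0(x)$ and
$F(x,h,\nabla h,\epsilon)=0$.}

Let $U$ be an open neighbourhood of $K$ on which the hypotheses hold.
Choose $\delta>0$ so that $\varphi_r(K)\subset U$ for $|r|\leq2\delta$.
Suppose that $h$ is known near $(K\cap\{\tau\leq c\})\times\{0\}$. This
is trivially so for $c<\min_K\tau$. We extend it up to the level
$c+\delta$.

Let $\Sigma_c=U\cap\{\tau=c\}$. Multiplying $h-h_0$ by a cut-off, we get
Cauchy data on $\Sigma_c$, for small $\epsilon$, which reduce to $h_0$
at $\epsilon=0$ and agree with $h$ near $(K\cap\Sigma_c)\times\{0\}$.
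The Cauchy problem is non-characteristic, since
$F_q\cdot\nabla\tau=1$ at $\epsilon=0$. We solve it by characteristics
\cite[Sec.~3.2]{Evans}, with $\epsilon$ as a parameter. Consider the
compact set
\[
B=\{\varphi_{c-\tau(x)}(x):\ x\in K,\ c\leq\tau(x)\leq c+\delta\}
\subset\Sigma_c\;.
\]
At $\epsilon=0$, the characteristic issued from $y\in B$ projects to
$\varphi_r(y)$. The map $(y,r)\mapsto\varphi_r(y)$ is injective on
$B\times[0,\delta]$, because $r=\tau-c$, and its Jacobian is invertible.
Hence the projected characteristic map
$(y,r,\epsilon)\mapsto(x,\epsilon)$ is a diffeomorphism near
$B\times[0,\delta]\times\{0\}$.

We obtain a smooth solution near
$(K\cap\{c\leq\tau\leq c+\delta\})\times\{0\}$, equal to $h_0$ at
$\epsilon=0$. By local uniqueness for the Cauchy problem, it coincides
with the previous one near $(K\cap\Sigma_c)\times\{0\}$. The two
solutions therefore glue on a smaller neighbourhood. Finitely many steps
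exhaust $K$, and Lemma 2 is proved.

\sect{b- construction of the transformation}

Let us prove Theorem 2. We cut $u$ off away from $K$, so that it has
compact support and a complete flow $\varphi_r$. By Lemma 1, there is a
compact neighbourhood $K'$ of $K$ on which $u$ is non-trapping, and a
compactly supported function $\tau$ such that
\begin{equation}\label{tau}
u\cdot\nabla\tau=1\ \text{near }K,\qquad
u\cdot\nabla\tau\leq1\ \text{on }\R^n,\qquad
u\cdot\nabla\tau\leq0\ \text{outside }K'.
\end{equation}
We look for the transformation in the form
\begin{equation}\label{ansatz}
X(x)=\frac1\epsilon\,\varphi_{\sigma(x)}(x)\;,\qquad
\sigma=-\tau+\epsilon h\;,
\end{equation}
where the compactly supported function $h$ is the only unknown. Let $A$
be the Jacobian matrix of $\varphi_r$ at $x$, evaluated at
$r=\sigma(x)$. It is a smooth function of $(x,h,\epsilon)$. Since
$u(\varphi_\sigma(x))=A\,u(x)$, we have
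\begin{equation}\label{J}
J=\frac1\epsilon\,A\,(I+u\,\nabla\sigma^T)\;,\qquad
\det(I+u\,\nabla\sigma^T)=1+u\cdot\nabla\sigma\;.
\end{equation}
Near $K$, $1+u\cdot\nabla\sigma=\epsilon\,u\cdot\nabla h$. Where
$u\cdot\nabla h>0$, it follows that
\begin{equation}\label{Jinv}
J^{-1}=\left[\epsilon I+
\frac{u\,(\nabla\tau-\epsilon\nabla h)^T}{u\cdot\nabla h}\right]A^{-1}.
\end{equation}
The scalar law $u\cdot\nabla S=p^2/m$ now gives
\begin{equation}\label{P}
P=A^{-T}\left[\epsilon\nabla S+\frac{p^2}{m}\,
\frac{\nabla\tau-\epsilon\nabla h}{u\cdot\nabla h}\right].
\end{equation}
So the condition $|P|=p$ becomes
\begin{equation}\label{heq}
u\cdot\nabla h=\left|A^{-T}\left[\frac pm\,(\nabla\tau-\epsilon\nabla h)
+\epsilon\,(u\cdot\nabla h)\,\frac{\nabla S}{p}\right]\right|.
\end{equation}

At $\epsilon=0$, the matrix $A=A_0(x)$ does not depend on $h$, and
Eq.~(\ref{heq}) is the linear equation
\[
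u\cdot\nabla h=b\;,\qquad b=\frac pm\,|A_0^{-T}\nabla\tau|\;.
\]
Near $K$ we have $\nabla\tau\neq0$. Thus $b>0$ there, and the right hand
side of Eq.~(\ref{heq}) is smooth for small $\epsilon$. We extend $b$
from a neighbourhood of $K$ to a smooth positive function on $\R^n$.
Lemma 1, applied to $K'$, gives a compactly supported $h_0$ with
$u\cdot\nabla h_0=b$ on $K'$. Lemma 2 then gives a solution
$h(x,\epsilon)$ of Eq.~(\ref{heq}) near $K\times\{0\}$. We multiply
$h-h_0$ by a fixed cut-off equal to $1$ near $K$. The resulting $h$ is
defined on $\R^n$, has support in a fixed compact set, and equals
$h_0+O(\epsilon)$ with all derivatives.

It remains to check that $X$ is one-to-one. For small $\epsilon>0$,
Eqs.~(\ref{tau}) give
\[
1+u\cdot\nabla\sigma\geq\epsilon\,u\cdot\nabla h>0\ \text{ on }K',
\qquad
1+u\cdot\nabla\sigma\geq1-\epsilon\sup|u\cdot\nabla h|>0\
\text{ outside }K'.
\]
By Eq.~(\ref{J}), $X$ is a local diffeomorphism on all of $\R^n$. It
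equals $x/\epsilon$ outside a compact set, so it is proper. It is
therefore a covering of $\R^n$, and hence a diffeomorphism. We compose
it with a radial diffeomorphism which is the identity on a large ball
and equals $\hat x\mapsto\epsilon\hat x$ far away. This gives
$X_\epsilon$.

Finally, the right hand sides of Eqs.~(\ref{Jinv}) and (\ref{P}) are
smooth in $(x,\epsilon)$ near $K\times\{0\}$. At $\epsilon=0$, they give
\[
\frac1m\,J^{-1}P=\frac{p^2}{m^2b^2}\,|A_0^{-T}\nabla\tau|^2\;u=u\;.
\]
Thus $v_{X_\epsilon}=u+O(\epsilon)$ with all derivatives, and Theorem 2
is proved.

\sect{c- states with vortices}

To deduce Theorem 1, we need one non-trapping solution of the scalar
law. If $S$ has a single-valued branch near $K$, every solution will do,
since $S$ is bounded on $K$ and grows at the rate $p^2/m$ along the
orbits. Around a vortex, more is required. For the hydrogen state
$\psi\propto(x+iy)e^{-r/2a_0}$, for instance, all orbits of $\nabla S$
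are circles.

Let $K\subset\Omega_+$ be compact, $w=\nabla S/|\nabla S|^2$, and
\[
\Sigma=\{x\in\Omega_+:\ S=0\bmod2\pi\hbar\}\;.
\]
Only finitely many connected components of the hypersurface $\Sigma$
meet $K$. Those which are contained in $K$ are compact, and we call them
closed leaves. Let $C$ be the compact part of $K\cap\Sigma$ which lies
on the other components.

Each point of $C$ can be joined within $\Sigma$ to a point outside $K$.
Hence a compact neighbourhood of it in $\Sigma$ is carried outside $K$
by the flow of some compactly supported vector field on $\Sigma$. We
cover $C$ by finitely many such neighbourhoods and run the corresponding
flows one after the other, each forward and then backward. This gives a
smooth compactly supported time-dependent field $Z_r$ on $\Sigma$, which
vanishes for $r$ near $0$ and $1$, and a compact set
$B\subset\Sigma\setminus K$. The $Z$-orbit of every point of $C$ visits
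$B$ at some time $r\in(0,1)$.

Let $\Sigma'$ be a relatively compact open part of $\Sigma$ containing
$B$ and the support of $Z$. For small $\eta>0$, the flow of $w$ embeds
$\Sigma'\times[0,\eta]$ in $\Omega_+$, and $B\times[0,\eta]$ misses $K$.
In this layer, $S$ is the second coordinate $s$ and $w=\partial_s$. We
define
\[
w'=\partial_s+\frac1\eta\,Z_{s/\eta}\ \text{ in the layer},\qquad
w'=w\ \text{ elsewhere}.
\]
This field is smooth and satisfies $w'\cdot\nabla S=1$. Every orbit
through $C$ meets $B\times[0,\eta]$, so it leaves $K$.

An orbit staying in $K$ would cross $\Sigma$ infinitely often, always on
a closed leaf. It would thus cross some closed leaf twice. This is
impossible, because a compact connected hypersurface separates $\R^n$,
and $w'$ points to the same side at all its points. So $u=(p^2/m)\,w'$
is a non-trapping solution of the scalar law, and Theorem 1 follows from
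Theorem 2.

\sect{d- the whole space and the turning points}

Theorem 1 covers arbitrarily large compact sets. We now show that it
does not extend to the whole space. The argument is in the spirit of the
rigidity theorems for compactly supported perturbations of the Euclidean
metric \cite{Croke}.

\stat{Proposition 1}{Let $V<E$ be smooth and compactly supported on
$\R^n$, of one sign and not identically zero. For no state is there a
diffeomorphism of $\R^n$ which is a system of quantum coordinates
everywhere.}

Suppose the contrary. Then $\Omega=\R^n$, so $S$ has a single-valued
branch. The function $f=\hat S/\sqrt{2mE}$ satisfies
$|\hat\nabla f|=\nu$, where $\nu=(1-\hat V/E)^{1/2}$ is positive and
equals $1$ outside a closed ball $B$. In particular
$|f(\hat x)-f(\hat y)|\leq|\hat x-\hat y|+\mathrm{const}$.

Outside $B$, the gradient lines of $f$ are straight. Along each gradient
line $f$ tends to $\pm\infty$, so the line leaves $B$ for good at both
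ends and has two asymptotic unit tangents $e_\pm$. For any two such
lines $\gamma$ and $\tilde\gamma$, parametrized by arc length, and for
$r\to+\infty$,
\[
2r+O(1)=f(\gamma(r))-f(\tilde\gamma(-r))\leq r\,|e_++\tilde e_-|+O(1)\;.
\]
Hence all the asymptotic tangents equal one vector $e$. If
$\hat x\notin B$, one of the two half-lines from $\hat x$ in the
directions $\pm\hat\nabla f(\hat x)$ misses $B$, so
$\hat\nabla f(\hat x)=e$. As $n\geq2$, the complement of $B$ is
connected, and $f-e\cdot\hat x$ is constant on it.

If $\nu\leq1$, integration along any straight line parallel to $e$ gives
$0=\int(e\cdot\hat\nabla f-1)\leq\int(\nu-1)$. If $\nu\geq1$,
integration along any gradient line gives
$0=\int(\nu-e\cdot\gamma')\geq\int(\nu-1)$. In both cases $\nu\equiv1$,
which contradicts $V\not\equiv0$.

This obstruction is not caused by nodes or by zeros of $\nabla S$. For
$n=3$ and weak $V$, the Born series gives a state with
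$e^{-ikz}\psi$ uniformly close to $1$ together with its first
derivatives, so that $\Omega_+=\R^3$. In one dimension, by contrast, the
coordinate of Ref.~\cite{FM} is global for such potentials.

Theorem 1 also shows that real quantum coordinates never extend across a
turning surface $V=E$ at a point where $\nabla S\neq0$. In one
dimension, $\hat x$ is singular there and becomes imaginary beyond. In
higher dimensions, one imaginary coordinate removes the singularity.

\stat{Proposition 2}{Let $K\subset\Omega$ be compact, and suppose that a
branch of $S$ is one of the coordinates of a chart containing $K$.
Whatever the sign of $E-V$, there are smooth coordinates near $K$ in
which Eq.~(\ref{cl}) holds with the Minkowski metric in place of the
Euclidean one.}

Let the chart be $(s,r,y)$, with $s=S$ and $y\in\R^{n-2}$. We take new
coordinates $(\alpha,\beta,y)=(h(s,r,y),\epsilon r,y)$ and the Minkowski
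metric $2\,d\alpha\,d\beta+dy^2$. Then $\hat S_\alpha=1/h_s$,
$\hat S_\beta=-h_r/(\epsilon h_s)$ and $\hat S_y=-h_y/h_s$. The equation
$2\hat S_\alpha\hat S_\beta+|\hat S_y|^2=2m(E-V)$ becomes
\[
h_r=\frac\epsilon2\left[\,|h_y|^2-2m(E-V)\,h_s^2\,\right].
\]
Lemma 2 applies with $u=\partial_r$, $\tau=r$, $h_0=s$ and $b=0$. For
small $\epsilon\neq0$, the map $(h,r,y)$ is $C^1$-close to the chart, so
it is again a chart near $K$. This proves the proposition.

The associated velocity still obeys the scalar law. It never vanishes,
since $m\dot\beta=1/h_s$. Bouda and Gharbi \cite{BG} argued that the
particle need not be immobilized at turning points when $n\geq2$. These
coordinates realize that possibility.

\sect{4- The quantum law of motion}

Theorem 2 already answers one half of the question of Ref.~\cite{BG}.
Suppose that, for a given state, a relation
$G(x,v,\partial v,\dots,\partial^kv)=0$ with continuous $G$ holds on
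$\Omega_+$ for the velocity of every system of quantum coordinates.
Taking for $K$ a single point and letting $\epsilon\to0$, we find that
it holds for every smooth solution of the scalar law. Thus \emph{no
local completion of Eq.~(\ref{law}) can be deduced from the existence of
quantum coordinates}. For analytic data, we can remove the limit
$\epsilon\to0$.

\sect{a- exact Newtonian form of the solutions of the scalar law}

Let $V$ be real analytic, so that $R$ and $S$ are analytic too. A
\emph{flow tube} of an analytic field $v$ is a set
$\Gamma([0,T]\times B)$, where $B\subset\R^{n-1}$ is compact and
$\Gamma$ is an analytic diffeomorphism, defined near $[0,T]\times B$,
with $\partial_t\Gamma=v\circ\Gamma$. No smallness of $T$ or $B$ is
assumed.

\stat{Theorem 3}{Let $V$ be analytic, and let $v$ be an analytic
solution of the scalar law on an open subset of $\Omega_+$. Near every
flow tube of $v$, there are analytic quantum coordinates $X$ with
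$v_X=v$.}

We use $(t,y)$ as coordinates and write $\partial_j=\partial/\partial
y^j$. Then $v=\partial_t$ and $\partial_tS=p^2/m$. It suffices to find a
diffeomorphism $X$ such that
\begin{equation}\label{sys}
m\,\partial_tX\cdot\partial_tX=\partial_tS\;,\qquad
m\,\partial_tX\cdot\partial_jX=\partial_jS\quad(1\leq j\leq n-1)\;.
\end{equation}
Indeed, these equations say that $P=m\,\partial_tX$. Hence $v_X=v$ and
$|P|^2=m\,\partial_tS=p^2$.

We set $X=\epsilon^{-1}(y,0)+Z$, $\zeta=\partial_tZ$ and
$M_j=\epsilon\,\partial_jZ$. With $e_1,\dots,e_n$ the standard basis,
Eqs.~(\ref{sys}) become
\[
\zeta\cdot\zeta=\frac{p^2}{m^2}\;,\qquad
\zeta\cdot(e_j+M_j)=\frac\epsilon m\,\partial_jS\;.
\]
At $M=0$ and $\epsilon=0$, they have the non-degenerate solution
$\zeta=(p/m)\,e_n$. By the implicit function theorem and compactness,
this solution continues to a holomorphic function
$\zeta=H(t,y,M,\epsilon)$ on a set
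\[
t\in\Delta\;,\qquad \mathrm{dist}(y,B)<\rho\;,\qquad |M|<\mu\;,\qquad
|\epsilon|<\epsilon_0\;.
\]
Here $\Delta$ is a thin open rectangle around $[0,T]$ in $\mathbb C$,
symmetric about the real axis. The function $H$ is real for real
arguments. After shrinking the set, we may assume that $H$ and its first
two derivatives are bounded. We have to solve
\begin{equation}\label{fix}
M_j=\epsilon\,I_j\,H(\cdot,M,\epsilon)\;,\qquad
(I_jf)(t,y)=\int_0^t\partial_jf(t',y)\,dt'\;.
\end{equation}

We use the weighted norm method for the Cauchy-Kovalevskaya theorem, due
to Nagumo and Walter \cite{Walter}. Choose $\kappa>0$ with
$\kappa|t|<\rho/2$ on $\Delta$, and put
\[
d(t,y)=\rho-\mathrm{dist}(y,B)-\kappa|t|\;,\qquad
D=\{t\in\Delta,\ d>0\}\;.
\]
The set $D$ is a complex neighbourhood of the whole of $[0,T]\times B$.
The holomorphic functions on $D$ with finite norm
\[
\|f\|=\sup_D|f|+\sup_D\sqrt d\;|\partial_yf|
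\]
form a Banach algebra. Cauchy's estimate on a ball of radius $d/2$ in
$y$ gives $|\partial_i\partial_jf|\leq(d/2)^{-3/2}\|f\|$. Along the
segment from $0$ to $t$, we have
\[
\int d^{-1/2}\,|dt'|\leq\frac{2\sqrt\rho}{\kappa}\;,\qquad
\int d^{-3/2}\,|dt'|\leq\frac{2}{\kappa}\,d(t,y)^{-1/2}\;.
\]
Hence each $I_j$ is a bounded operator on this algebra. By the chain
rule, $M\mapsto H(\cdot,M,\epsilon)$ is bounded and Lipschitz on the
ball $\|M\|\leq\mu/2$, uniformly in $\epsilon$. For small $\epsilon>0$,
the right hand side of Eq.~(\ref{fix}) is therefore a contraction of
this ball. Its fixed point is $O(\epsilon)$. It is real at real points,
as are the iterates starting from $M=0$.

Now define $Z=\int_0^tH(t',y,M,\epsilon)\,dt'$. Then
$\epsilon\,\partial_jZ=M_j$ and $\partial_tZ=H$, so Eqs.~(\ref{sys})
hold. Uniformly on $D$, and hence in $C^1$ near $[0,T]\times B$,
\[
(\epsilon X^1,\dots,\epsilon X^{n-1},X^n)=(y,\ell)+O(\epsilon)\;,\qquad
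\ell=\int_0^t\frac pm\,dt'\;.
\]
Since $\partial_t\ell>0$, the map $(y,\ell)$ is a diffeomorphism near
$[0,T]\times B$. So is $X$ for small $\epsilon$, and Theorem 3 is
proved.

This freedom is large enough to preserve the quantum probability as
well. Near a point of $\Omega_+$, take analytic coordinates $(s,y)$ with
$s=S$ and $y=0$ at that point, and write
$R^2\,d^nx=\varrho\,ds\,d^{n-1}y$. The field
\[
v=\frac{p^2}{m}\,\partial_s-\frac1{m\varrho}
\left(\int_0^{y^1}\partial_s(\varrho\,p^2)\,dy^1\right)\partial_{y^1}
\]
obeys the scalar law and $\nabla\cdot(R^2v)=0$. Applying Theorem 3, and
transporting $R^2$ as a density, we obtain the following.

\stat{Corollary}{For analytic $V$, every point of $\Omega_+$ has quantum
coordinates in which $\hat R^2=R^2/|\det J|$ satisfies
$\hat\nabla\cdot(\hat R^2\hat\nabla\hat S)=0$. In these coordinates both
Eqs.~(\ref{qshje}) are classical, and $|\psi|^2$ is the density of a
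stationary Newtonian ensemble.}

In one dimension this is impossible unless $S'/p$ is constant, since
$R^2v$ and $R^2S'$ would both have to be constant.

\sect{b- the complete law and its Lagrangian}

We have seen that a completion of the scalar law needs one more
principle. Symmetry is enough to select one.

\stat{Theorem 4}{Suppose that, at each point of $\Omega_+$, the velocity
obeys the scalar law and is a function of $\nabla S$ and of scalar
quantities, covariant under orthogonal transformations. Then
\begin{equation}\label{full}
v=2(E-V)\,\frac{\nabla S}{|\nabla S|^2}\;.
\end{equation}
The trajectories of this field are extremals of the Lagrangian
\begin{equation}\label{lag}
L=\frac m2\,\Lambda\,|\dot x|^2-V\;,\qquad
\Lambda=\frac{|\nabla S|^2}{p^2}=1+\frac{\hbar^2}{p^2}\frac{\Delta R}{R}\;.
\end{equation}
If $V$ is analytic, they obey Newton's equation (\ref{newton}) exactly,
in suitable quantum coordinates, near every flow tube.}

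By covariance, $v$ is invariant under every orthogonal transformation
which fixes $\nabla S$. So $v$ is parallel to $\nabla S$, and the scalar
law fixes the coefficient. The Hamiltonian of $L$ is
$|\pi|^2/(2m\Lambda)+V$, where $\pi$ is the conjugate momentum. The
function $S$ solves its Hamilton-Jacobi equation at energy $E$. Hence
the solutions of $\dot x=\nabla S/(m\Lambda)$, which is
Eq.~(\ref{full}), are extremals of $L$. The last assertion is Theorem 3.

In the laboratory coordinates, the quantum Newton's law thus reads
\[
m\,\frac{d}{dt}(\Lambda\dot x)=\frac m2\,|\dot x|^2\,\nabla\Lambda-\nabla V\;.
\]
For $n=1$, Eqs.~(\ref{full}) and (\ref{lag}) are those of
Ref.~\cite{BD}. They are classical wherever the quantum potential
vanishes. The paths are Bohm's \cite{Bohm}, run with a different clock.
The idea of absorbing the quantum potential in a conformal factor is an
old one, see Ref.~\cite{Carroll}. What Theorem 3 adds is that the same
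motion is Newtonian for a \emph{flat} metric. For scattering by a weak
Gaussian potential in $\R^3$, the Born series shows that the field
(\ref{full}) is bounded and that $\dot z$ has a positive lower bound.
Every compact set then lies in a single flow tube.

Eq.~(\ref{full}) differs from the law
$\dot x_i\,\partial_iS=2(E_i-V_i)$ proposed for separable states in
Ref.~\cite{D3}. That law has no extension to general states which
depends continuously on $\psi$. Indeed, for the free states
\[
\psi_\lambda=(\cos kx+i\lambda\sin kx)\,e^{ik(y+z)}\;,
\]
it gives $\dot x=\hbar k/(m\lambda)$ at the origin, which diverges as
$\lambda\to0$. Yet $\psi_\lambda$ converges with all its derivatives to
a state for which the origin belongs to $\Omega_+$.

\sect{5- Conclusion}

The quantum coordinates postulated in Refs.~\cite{D1,BG} exist in every
dimension $n\geq2$, although not in general in the diagonal form of
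Ref.~\cite{D1}. For any smooth potential, one diffeomorphism of space
removes the quantum potential on an arbitrary compact subset of
$\Omega_+$, whatever its topology. Theorem 1 and Proposition 1 show that
neither the restriction to $\Omega_+$ nor the compactness can be
dropped.

The question of Bouda and Gharbi has a twofold answer. The scalar law is
the whole local content of the quantum coordinates, so no completion
follows from them alone. Once covariance is required of a law built from
$\nabla S$ and scalars, the completion is unique and is given by
Eq.~(\ref{full}). This requirement is a physical assumption. The
Corollary and Proposition 2 show that other requirements, such as
conservation of $|\psi|^2$ or motion at turning points, where the field
(\ref{full}) vanishes, can be met by other solutions of the scalar law.

Two points are left open. We have not treated the degenerate points
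where $E-V$ and $\nabla S$ vanish together. Also, for potentials which
are smooth but not analytic, a prescribed non-trapping velocity is
obtained only to arbitrary accuracy, and we do not know whether it can
always be obtained exactly on a flow tube.

\renewcommand{\refname}{\normalsize REFERENCES}
\begin{thebibliography}{99}
\bibitem{Bohm} D.~Bohm, Phys. Rev. \textbf{85} (1952) 166.
\bibitem{Floyd} E.~R.~Floyd, Phys. Rev. D \textbf{26} (1982) 1339.
\bibitem{BFM} G.~Bertoldi, A.~E.~Faraggi and M.~Matone, \emph{Equivalence
principle, higher dimensional M\"obius group and the hidden antisymmetric
tensor of quantum mechanics}, arXiv:hep-th/9909201.
\bibitem{FM} A.~E.~Faraggi and M.~Matone, Phys. Lett. A \textbf{249}
(1998) 180; Int. J. Mod. Phys. A \textbf{15} (2000) 1869.
\bibitem{BD} A.~Bouda and T.~Djama, Phys. Lett. A \textbf{285} (2001) 27.
\bibitem{D1} T.~Djama, \emph{The 3D quantum law of motion},
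arXiv:quant-ph/0311082.
\bibitem{BG} A.~Bouda and A.~Gharbi, \emph{Quantum law of motion:
analysis and extension to higher dimensions}, arXiv:0810.0826.
\bibitem{D2} T.~Djama, \emph{3D quantum trajectories. Quantum orbits of
the hydrogen's electron}, arXiv:quant-ph/0404175.
\bibitem{D3} T.~Djama, \emph{Reduced quantum actions for symmetrical and
some separated variables potentials cases}, arXiv:1402.6216.
\bibitem{BCF} T.~B\'arta, R.~Chill and E.~Fa\v{s}angov\'a, Monatsh. Math.
\textbf{166} (2012) 57.
\bibitem{BMa} M.~Brooks and J.~Maas, \emph{Characterisation of gradient
flows for a given functional}, arXiv:2209.11149.
\bibitem{Tao} T.~Tao, \emph{On the universality of potential well
dynamics}, arXiv:1707.02389.
\bibitem{BM} A.~Bouda and A.~Mohamed Meziane, \emph{The three-dimensional
quantum Hamilton-Jacobi equation and microstates},
arXiv:quant-ph/0701159.
\bibitem{DH} J.~J.~Duistermaat and L.~H\"ormander, Acta Math.
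\textbf{128} (1972) 183.
\bibitem{Evans} L.~C.~Evans, \emph{Partial Differential Equations},
2nd ed., American Mathematical Society, 2010.
\bibitem{Croke} C.~B.~Croke, J. Differential Geom. \textbf{33} (1991) 445.
\bibitem{Walter} W.~Walter, Amer. Math. Monthly \textbf{92} (1985) 115.
\bibitem{Carroll} R.~Carroll, \emph{Remarks on geometry and the quantum
potential}, arXiv:math-ph/0701007.
\end{thebibliography}

\end{document}
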